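\documentclass[twoside,11pt]{amsart}
\usepackage{amssymb, hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Soc}{Soc}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof of a multiplicity bound]{A short proof of a multiplicity bound for graded rings and of a criterion for the Cohen-Macaulay property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 13C14; Secondary: 13H15, 13D40.}


\begin{abstract}
Let $J$ be a homogeneous Cohen-Macaulay ideal in a polynomial ring $R$, and let $F\notin J$ be a form that is a zero-divisor on $R/J$. Huneke, Mantero, McCullough and Seceleanu bounded the multiplicity of $R/(J+(F))$ and showed that equality forces high depth. We give a short proof of both results over an arbitrary field, without cores of ideals, generic initial ideals or linkage. The idea is to divide $F$ by the highest possible power of a linear parameter before passing to the hyperplane section.
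\end{abstract}

\maketitle

\section{Introduction}

The question of how much of a projective scheme can lie on a hypersurface that does not contain all of it goes back to the Cayley-Bacharach theorem; see \cite{EGH} for its history. Algebraically, one asks how far the multiplicity of a graded ring must drop when one equation is added.

Let $R$ be a polynomial ring over a field $k$ and let $J$ be a homogeneous Cohen-Macaulay ideal. Let $I=J+(F)$, where $F\notin J$ is a form and $\hgt I=\hgt J$. Huneke, Mantero, McCullough and Seceleanu \cite[Theorems~2.2 and~2.7]{HMMS} established the inequality
\begin{equation}\label{Ineq}
e(R/I)\leq e(R/J)-\max\{1,\,s-\deg(F)+1\},
\end{equation}
where $s$ is the least socle degree of an artinian reduction $A$ of $R/J$. They also studied the case of equality. There $R/I$ is Cohen-Macaulay if $\deg(F)\leq s$. If $\deg(F)>s$, then $R/I$ is not Cohen-Macaulay when $R/J$ is level, and has depth exactly $\dim(R/I)-1$ when $R/J$ is Gorenstein. In this note we give a short, self-contained proof of all these statements (Theorems \ref{bound} and \ref{Main}).

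For artinian rings, (\ref{Ineq}) is a simple count of the multiples of $F$, which we take from \cite{En} and \cite{HMMS}. The difficulty in positive dimension is that $F$ may vanish in $A$. Engheta \cite{En}, who proved (\ref{Ineq}) for complete intersections $J$ in characteristic zero, excludes this for general $A$ and $\deg(F)\leq s$ by computing the core of the maximal ideal. The proof in \cite{HMMS} does the same by means of a theorem of Fouli, Polini and Ulrich on cores \cite{FPU}, and it uses linkage for the case of equality with $\deg(F)>s$. Caviglia and De Stefani later observed that in positive characteristic a form of degree at most $s$ can vanish in \emph{every} artinian reduction (see Example \ref{charp}), so that this approach does not cover all fields. For complete intersections $J$, they pass instead to a partial initial ideal in general coordinates, made stable by distractions in positive characteristic. They use stability to produce an artinian almost complete intersection with the same degrees \cite[Theorem~2.7]{CDS}, and from it they derive bounds sharper than (\ref{Ineq}).

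Our observation is that the vanishing of $F$ need not be excluded, and that its degree need not be preserved. If a regular linear form divides $F$ in $R/J$, we divide by it. This leaves $e(R/I)$ unchanged and lowers $\deg(F)$, which can only strengthen (\ref{Ineq}). If equality holds and $\deg(F)\leq s$, then no division can have occurred, and the Cohen-Macaulay property follows at once.

The element obtained by dividing by $L^r$ lies in $(I:L^r)+(L)$. Ideals of this form were used for reduction to the artinian case by Caviglia and Maclagan \cite[Proposition~10]{CM}, and they underlie the argument of \cite{CDS}, which is the closest to ours. Here we follow a single element, and any linear system of parameters will do. The tools needed are Noether normalization, Nakayama's lemma, the Auslander-Buchsbaum formula and the normality of polynomial rings. The proof also shows that equality in (\ref{Ineq}) gives $\depth(R/I)\geq\dim(R/I)-1$ for every Cohen-Macaulay ideal $J$, and that ``Gorenstein'' may be replaced by ``level'' above.

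Section 2 contains the complete proofs. In Section 3 we specialize to almost complete intersections and illustrate the division step.

\section{The main results}

Throughout, $R$ is a standard graded polynomial ring over a field $k$, and $J$ is a homogeneous ideal of height $g$ such that $S=R/J$ is Cohen-Macaulay of dimension $d$. As in \cite{HMMS}, we set
$$s=s(R/J)=\min\{i \mid \Tor_g^R(S,k)_i\neq 0\}-g.$$
The ring $S$ is \emph{level} if $\Tor_g^R(S,k)$ is concentrated in one degree, as it is when $S$ is Gorenstein. Field extensions preserve Hilbert functions and graded Betti numbers, so we assume that $k$ is infinite. Our reference for standard facts is \cite{BH}.

Fix any linear system of parameters $L_1,\ldots,L_d$ of $S$. It is a regular sequence, and $S$ is a finite module over the polynomial ring $P=k[L_1,\ldots,L_d]$. Set
$$A=S/(L_1,\ldots,L_d)S,$$
and write $\overline{F}$ for the image in $A$ of a form $F$. Reduction modulo $L_1,\ldots,L_d$ preserves graded Betti numbers, so the Koszul complex gives $\Tor_g^R(S,k)\cong \Soc(A)(-g)$. Thus $s$ is the least degree of a non-zero socle element of $A$, and if $S$ is level, then $A_i=0$ for all $i>s$.

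For a non-zero finite graded $S$-module $M$, the Auslander-Buchsbaum formula reads $\depth M=d-\pd_PM$. In particular, $S$ is free over $P$, of rank $\dim_kA$. We compute multiplicities as ranks over $P$, using three familiar facts.

\begin{rmk}\label{rank}
Let $M$ be a finite graded $P$-module.
\begin{itemize}
\item[(a)] \emph{If $\dim M=d$, then $e(M)=\rank_PM$.} Indeed, $M$ has a graded free submodule of the same rank, and the quotient has dimension less than $d$.
\item[(b)] \emph{If $d>0$, then $\rank_PM\leq\rank_{P/(L_1)}(M/L_1M)$.} By Nakayama's lemma, the right side is the minimal number of generators of the localization of $M$ at the prime $(L_1)$.
\item[(c)] \emph{If $\rank_PM=\dim_k M/(L_1,\ldots,L_d)M$, then $M$ is free.} By Nakayama's lemma, $M$ is a quotient of a free module of the same rank. The kernel is torsion, hence zero.
\end{itemize}
\end{rmk}

The next lemma is the whole reduction to the artinian case.

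\begin{lem}\label{divide}
For every non-zero form $F\in S$ there is a non-zero form $a\in A$ such that
$$\rank_P(S/FS)\leq\dim_k(A/aA),$$
and either $a=\overline{F}$ or $\deg(a)<\deg(F)$.
\end{lem}

\begin{proof}
We use induction on $d$. If $d=0$, take $a=F$. If $d>0$, write $F=L_1^rG$ in $S$ with $r\geq 0$ as large as possible, so that the form $G$ has non-zero image $G'$ in the Cohen-Macaulay ring $S'=S/L_1S$. Let $a\in A$ be the form that induction provides for $G'$ and the parameters $L_2,\ldots,L_d$ of $S'$. Since $L_1$ is regular on $S$, the $P$-modules $FS$ and $GS$ are isomorphic. Together with Remark \ref{rank}(b), this gives
$$\rank_P(S/FS)=\rank_P(S/GS)\leq\rank_{P/(L_1)}(S'/G'S')\leq\dim_k(A/aA).$$
If $r>0$, then $\deg(a)\leq\deg(G)<\deg(F)$. If $r=0$, then $G'$ and $F$ have the same degree and the same image in $A$, so the last assertion holds by induction.
\end{proof}

We can now prove the bound and the criterion for the Cohen-Macaulay property.

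\begin{thm}[{\cite[Theorem~2.2]{HMMS}}]\label{bound}
Let $F\notin J$ be a form such that $I=J+(F)$ has the same height as $J$. Then
\begin{itemize}
\item[(i)] $e(R/I)\leq e(R/J)-\max\{1,\,s-\deg(F)+1\}$;
\item[(ii)] if equality holds in {\rm (i)} and $\deg(F)\leq s$, then $R/I$ is Cohen-Macaulay.
\end{itemize}
\end{thm}

\begin{proof}
By Remark \ref{rank}(a), we have $e(R/I)=\rank_P(S/FS)$ and $e(R/J)=\dim_kA$. Choose $a$ as in Lemma \ref{divide}, and set $t=\deg(a)$ and $\delta=\deg(F)$, so that $t\leq\delta$. A non-zero form of $A$ of degree less than $s$ is not in the socle, so its product with some linear form is non-zero. Hence the non-zero ideal $aA$ is non-zero in every degree $i$ with $t\leq i\leq s$, and
\begin{align*}
e(R/I)\leq\dim_k(A/aA)&\leq e(R/J)-\max\{1,\,s-t+1\}\\
&\leq e(R/J)-\max\{1,\,s-\delta+1\}.
\end{align*}
This proves (i). Under the hypotheses of (ii), all three inequalities are equalities. Since $\delta\leq s$, the last one forces $t=\delta$, whence $a=\overline{F}$. The first one then says that $\rank_P(S/FS)=\dim_k(A/\overline{F}A)$. By Remark \ref{rank}(c), $R/I=S/FS$ is free over $P$, and so it is Cohen-Macaulay.
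\end{proof}

When equality holds in Theorem \ref{bound}(i), the ideal $I$ is said to have \emph{maximal multiplicity}, and $I=J+(F)$ is called a \emph{maximal decomposition}. The second theorem contains \cite[Theorem~2.7]{HMMS}, where part (c) is stated for Gorenstein rings.

\begin{thm}\label{Main}
If $I=J+(F)$ is a maximal decomposition, then $\depth(R/I)\geq\dim(R/I)-1$. Moreover:
\begin{itemize}
\item[(a)] If $\deg(F)\leq s$, then $R/I$ is Cohen-Macaulay.
\item[(b)] If $R/J$ is level, then $R/I$ is Cohen-Macaulay if and only if $\deg(F)\leq s$.
\item[(c)] If $\deg(F)>s$ and $R/J$ is level, then $\depth(R/I)=\dim(R/I)-1$.
\end{itemize}
\end{thm}

\begin{proof}
Part (a) is Theorem \ref{bound}(ii), and (b) follows from (a) and (c). So assume that $\delta=\deg(F)>s$. Then $\rank_P(FS)=e(R/J)-e(R/I)=1$. Since $FS\subseteq S$ is torsion-free, the finite $P$-algebra $T=S/(0:_SF)$, which is isomorphic to $FS$ as a module, is torsion-free of rank one. It therefore lies between $P$ and the fraction field of $P$. As $P$ is integrally closed, $T=P$. Hence $FS=FP$, and
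$$0\longrightarrow P(-\delta)\stackrel{\cdot F}{\longrightarrow}S\longrightarrow R/I\longrightarrow 0$$
is a graded free resolution of $R/I$ over $P$. This gives $\depth(R/I)\geq d-1$. If $S$ is level, then $A_\delta=0$, so $F\in(L_1,\ldots,L_d)S$. The resolution is then minimal, and $\depth(R/I)=d-1$.
\end{proof}

For Gorenstein $J$, an unmixed ideal with maximal decomposition $J+(F)$ is Cohen-Macaulay \cite[Corollary~3.5]{HMMS}. The classical double line shows that this statement, unlike Theorem \ref{Main}(c), does not extend to level rings.

\begin{ex}\label{double}
Let $R=k[x,y,u,v]$, $J=(x,y)^2$, $F=ux+vy$ and $P=k[u,v]$. Then $S=P\oplus Px\oplus Py$ is level with $s=1$, and $FS=FP$, so $I=J+(F)$ is a maximal decomposition. As an ungraded $P$-module, $R/I\cong P\oplus(u,v)P$ is torsion-free but not free. Thus $I$ is unmixed and is not Cohen-Macaulay.
\end{ex}

\section{Application to almost complete intersections}

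In this section $J$ is a complete intersection. We first record Engheta's bound \cite[Theorem~1]{En} over an arbitrary field, together with the case of equality from \cite{HMMS}.

\begin{cor}\label{aci}
Let $J$ be generated by a regular sequence of forms of degrees $d_1,\ldots,d_g$, and set $\sigma=\sum_{i=1}^g(d_i-1)$. If $F\notin J$ is a form and $I=J+(F)$ has height $g$, then
$$e(R/I)\leq d_1\cdots d_g-\max\{1,\,\sigma-\deg(F)+1\}.$$
If equality holds, then $R/I$ is Cohen-Macaulay when $\deg(F)\leq\sigma$, and has depth $\dim(R/I)-1$ otherwise.
\end{cor}

\begin{proof}
The Koszul complex shows that $R/J$ is level, with $s=\sigma$ and $e(R/J)=d_1\cdots d_g$. Apply Theorems \ref{bound} and \ref{Main}.
\end{proof}

We end with an example in which division is needed for every choice of parameter. For $q=p^2$, the ideal is that of Caviglia and De Stefani \cite[Example~2.6]{CDS}.

\begin{ex}\label{charp}
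Let $k$ have characteristic $p>0$, and let $q\geq 3$ be a power of $p$. Take $R=k[x,y,z]$, $J=(x^q,y^q)$ and $F=xz^q$, so that $\deg(F)=q+1\leq 2q-2=s$. Up to a scalar, every linear parameter of $S$ has the form $L=z+\alpha x+\beta y$, and $L^q=z^q$ in $S$. Hence $F=L^qx$ vanishes in every artinian reduction $A=S/LS$. The proof of Lemma \ref{divide} divides by $L^q$ and returns $a=\overline{x}$. It gives $e(R/I)\leq\dim_k(A/\overline{x}A)=q$, which is the exact value of $e(R/I)$.
\end{ex}

\begin{thebibliography}{HMMS}

\bibitem[BH]{BH}
W. Bruns and J. Herzog, \emph{Cohen-Macaulay rings}, Cambridge Studies in Advanced Mathematics, vol.~39, Cambridge University Press, Cambridge, 1993.

\bibitem[CDS]{CDS}
G. Caviglia and A. De Stefani, \emph{A Cayley-Bacharach theorem for points in $\mathbb P^n$}, Bull. Lond. Math. Soc. \textbf{53} (2021). Numbering follows arXiv:2006.14717.

\bibitem[CM]{CM}
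G. Caviglia and D. Maclagan, \emph{Some cases of the Eisenbud-Green-Harris conjecture}, Math. Res. Lett. \textbf{15} (2008), 427--433.

\bibitem[EGH]{EGH}
D. Eisenbud, M. Green and J. Harris, \emph{Cayley-Bacharach theorems and conjectures}, Bull. Amer. Math. Soc. (N.S.) \textbf{33} (1996), 295--324.

\bibitem[En]{En}
B. Engheta, \emph{Bound on the multiplicity of almost complete intersections}, Comm. Algebra \textbf{37} (2009); arXiv:0802.0469.

\bibitem[FPU]{FPU}
L. Fouli, C. Polini and B. Ulrich, \emph{Annihilators of graded components of the canonical module, and the core of standard graded algebras}, Trans. Amer. Math. Soc. \textbf{362} (2010); arXiv:0903.3439.

\bibitem[HMMS]{HMMS}
C. Huneke, P. Mantero, J. McCullough and A. Seceleanu, \emph{A multiplicity bound for graded rings and a criterion for the Cohen-Macaulay property}, Proc. Amer. Math. Soc. \textbf{143} (2015). Numbering and comments on the proofs refer to arXiv:1401.6216 (January 2014).

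\end{thebibliography}

\end{document}
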